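\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thrm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Real}{\mathop{\rm Re}\nolimits}
\newcommand{\Imag}{\mathop{\rm Im}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vh}{{\bf h}}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{On the Lax pair for the two-field Kowalewski top with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small New integrable cases of rigid body motion with three degrees of freedom are
found. The Sokolov--Tsiganov two-field top remains integrable when a Coulomb-type
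potential is added. In the absence of the gyroscopic terms, a second singular potential
with two more parameters can be added as well. No relation between the two fields is
required. A $4\times4$ Lax pair is constructed, the integrals are given explicitly, and
they are proved to be independent and in involution. The Yehia--Bedwehy top, the
Veselov--Ye two-centre problem and the quaternion Kowalewski top appear as
degenerations. Another degeneration is a one-field top with a half-angle potential,
integrable for every value of the area integral.}
\end{abstract}

\section{Introduction}

Sokolov and Tsiganov \cite{st} constructed a Lax pair for the rigid body with the
Hamiltonian
\begin{equation}\label{HST}
\begin{split}
H_{ST}={}&J_1^2+J_2^2+2J_3^2+2a_1J_3-2c_1(x_2+y_1)\\
&+2c_2(J_3x_1-J_1x_3-J_3y_2+J_2y_3).
\end{split}
\end{equation}
Two further constants of \cite{st}, which are proportional to $c_1$ and $c_2$, have been
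absorbed here into $y$. The nonzero Poisson brackets of the components of
$J,x,y\in{\mathbb R}^3$ are
\begin{equation}\label{pb}
\{J_i,J_j\}=\epsilon_{ijk}J_k,\qquad \{J_i,x_j\}=\epsilon_{ijk}x_k,\qquad
\{J_i,y_j\}=\epsilon_{ijk}y_k,
\end{equation}
and the motion is governed by $d\varphi/dt=\{\varphi,H\}$. The scalar products $(x,x)$,
$(x,y)$, $(y,y)$ are Casimir functions. The symplectic leaves with $x\times y\neq0$ are
copies of $T^*SO(3)$, so two integrals besides the energy are needed.

For $c_2=0$ formula (\ref{HST}) gives the Kowalewski gyrostat in two fields
\cite{bog,y87,brs}, and for $y=0$ it gives Sokolov's deformation \cite{sok} of the
Kowalewski top. Explicit integrals and the critical motions of (\ref{HST}) can be found
in \cite{ryab,kh}. As far as we know, it is still the most general known integrable case
of the two-field Kowalewski top on $T^*SO(3)$ with unrestricted Casimir functions (see
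the account in \cite{bbm}).

Other integrable potentials are known for systems that have two degrees of freedom or a
cyclic integral. Yehia and Bedwehy \cite{yb} added the term
$\varepsilon/\sqrt{x_1^2+x_2^2}$ to the one-field top (see also \cite{bmk,y03}).
Potentials linear in the quaternion parameters are admissible if the two fields are
orthogonal and of equal length \cite{bbm}. In a different setting, Veselov and Ye
\cite{vy} discovered an integrable two-centre problem on the sphere in the field of a
Dirac monopole.

We show that these potentials are degenerations of a single potential, which can be added
to the top in two arbitrary fields. Put
\[
w=y_1-x_2+i(x_1+y_2),\qquad z=y_3+ix_3,
\]
and consider the Hamiltonian
\begin{equation}\label{H}
H=H_{ST}\big|_{a_1=0}+U,\qquad
U=\frac{\varepsilon}{|w|}+2\Real\frac{\kappa z}{\sqrt w},
\end{equation}
where $c_1,c_2,\varepsilon\in{\mathbb R}$ and $\kappa\in{\mathbb C}$ satisfy
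\begin{equation}\label{cond}
c_2\,\kappa=0 .
\end{equation}
Thus there are two families, with the free parameters $(c_1,c_2,\varepsilon)$ and
$(c_1,\varepsilon,\kappa)$. Our main result is that (\ref{H}) has a $4\times4$ Lax pair
with a spectral parameter (Theorem \ref{T1}) and is completely integrable on every leaf
with $x\times y\ne0$ (Theorem \ref{T2}). To our knowledge both families are new. The
proofs are self-contained and do not rely on the integrability of (\ref{HST}). They do use
the restrictions $a_1=0$ and (\ref{cond}), and nothing is claimed when either of them is
dropped.

The Lax pair is constructed in Section 2, and complete integrability is proved in Section
3. Sections 4 and 5 deal with the degenerations.

\section{Singular deformation of the two-field top}

We work on the double cover ${\cal P}$ of the domain $\{w\ne0\}\subset{\mathbb R}^9$ on
which $\sqrt w$ is single-valued, and $\sqrt{\bar w}$ denotes the conjugate of $\sqrt w$.
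If $\kappa=0$, the Hamiltonian and the integrals found below are single-valued on the
domain itself.

Following the one-field case in \cite{st}, we shift the momenta:
\[
P_1=J_1-c_2x_3,\qquad P_2=J_2+c_2y_3,\qquad P_3=J_3+c_2(x_1-y_2).
\]
Since $P_j=J_j-c_2\{J_j,x_2+y_1\}$, the variables $P,x,y$ again satisfy (\ref{pb}). We use
complex variables of the kind that is customary for the two-field top (cf.\ \cite{kh,ks}),
namely $w$, $z$ and
\[
p=P_1+iP_2,\qquad \sigma=P_3,\qquad v=y_1+x_2+i(x_1-y_2).
\]
It is convenient to write
\[
\br\varphi\psi=i\{\varphi,\psi\},\qquad \varphi'=\br\varphi H=i\,\frac{d\varphi}{dt}.
\]
Then $\br{\bar\varphi}{\bar\psi}=-\overline{\br\varphi\psi}$. Up to this rule and
skew-symmetry, the nonzero brackets are
\begin{equation}\label{br0}
\begin{gathered}
\br\sigma p=p,\qquad \br p{\bar p}=2\sigma,\qquad \br\sigma w=w,\qquad \br\sigma v=-v,\\
\br pz=-w,\qquad \br pv=2z,\qquad \br{\bar p}w=-2z,\qquad \br{\bar p}z=v .
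\end{gathered}
\end{equation}
Introduce the functions
\begin{equation}\label{not}
\begin{gathered}
A=p\sqrt{\bar w},\qquad B=z\sqrt{\bar w},\qquad r=|w|,\qquad n=|z|^2=|B|^2/r,\\
f=c_1-ic_2\sigma,\qquad \beta=\sigma^2-\Real(fv),\qquad \gamma=\tfrac14(|v|^2-r^2),\\
\chi=-c_2\Imag v,\qquad \omega=\partial\beta/\partial\sigma=2\sigma+\chi .
\end{gathered}
\end{equation}
In this notation the Hamiltonian (\ref{H}) reads
\begin{equation}\label{H2}
H=W+2\beta-c_2^2n,\qquad W=|p|^2+U=\frac{|A|^2+\varepsilon+\kappa B+\bar\kappa\bar B}{r}.
\end{equation}
The vector $\Gamma=y\times x$ has $\Gamma_3=\gamma$ and
$\Gamma_1-i\Gamma_2=\frac12(z\bar w-v\bar z)$. Hence two of the Casimir functions are
\begin{equation}\label{caz}
\begin{aligned}
I_1&=(x,x)+(y,y)=r^2+2\gamma+n,\\
I_2&=(\Gamma,\Gamma)=\gamma^2+n\gamma+\tfrac12nr^2-\tfrac12\Real(\bar vB^2).
\end{aligned}
\end{equation}

From (\ref{br0}) and the Leibniz rule we get
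\begin{equation}\label{br1}
\begin{gathered}
\br\sigma A=\tfrac12A,\qquad \br\sigma B=-\tfrac12B,\qquad \br\sigma r=0,\qquad
\br A{\bar A}=2r\sigma,\\
\br Ar=\bar B,\qquad \br Av=2B,\qquad \br A{\bar v}=0,\\
\br AB=n-r^2,\qquad \br A{\bar B}=-r\bar v,\qquad \br An=-r\bar B-\bar vB,
\end{gathered}
\end{equation}
and therefore
\begin{equation}\label{br2}
\begin{gathered}
\br\sigma\beta=\tfrac12(fv-\bar f\bar v),\qquad \br f\beta=-\chi f-c_2^2\sigma\bar v,\qquad
\br v\beta=\omega v,\\
\br A\beta=-\tfrac12\omega A-fB,\qquad \br B\beta=\tfrac12\omega B .
\end{gathered}
\end{equation}
In particular, $r$, $n$, $\beta$ and $\gamma$ commute with each other.

Now define the columns
\[
\va=\begin{pmatrix}A\\-\bar A\end{pmatrix},\qquad
\vb=\begin{pmatrix}\bar B\\B\end{pmatrix},\qquad
\vg=\begin{pmatrix}\kappa\\\bar\kappa\end{pmatrix}
\]
and the matrices
\[
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
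F=\begin{pmatrix}0&f\\\bar f&0\end{pmatrix},\quad
X=\begin{pmatrix}r&\bar v\\v&r\end{pmatrix},\quad X_0=X-\frac nr .
\]
Here and below, a scalar added to a matrix stands for a multiple of the unit matrix. By
(\ref{H2}), (\ref{br1}) and (\ref{br2}), the equations of motion are
\begin{align}
r'&=\frac{AB-\bar A\bar B}{r},\qquad v'=2\omega v-\frac{2\bar AB}{r},\qquad
\sigma'=fv-\bar f\bar v+\frac{\bar\kappa\bar B-\kappa B}{2r},\label{eq1}\\
\va'&=-\chi S\va-\Bigl(\frac Wr-c_2^2X+2F\Bigr)\vb-X_0\vg,\qquad
\vb'=-\omega S\vb-X_0\va .\label{eq2}
\end{align}

Let $\lambda$ be the spectral parameter, which is treated as real under conjugation. Put
\[
\Delta=1+c_2^2\lambda^2,\qquad \rho=\frac{\Delta}{2\lambda}.
\]
Condition (\ref{cond}) will be used in the forms
\begin{equation}\label{cond2}
\chi\kappa=0,\qquad \Delta\kappa=\kappa,\qquad f\kappa=\bar f\kappa=c_1\kappa,\qquad
f'=2\br f\beta .
\end{equation}
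For a column ${\bf e}(\lambda)=(e_1,e_2)^T$, let ${\bf e}^*$ be the row
$(e_2(-\lambda),e_1(-\lambda))$. For a $2\times2$ matrix $Z(\lambda)$, let $Z^*$ be the
matrix $Z(-\lambda)$ with its diagonal entries interchanged. Then
$(Z{\bf e})^*={\bf e}^*Z^*$.

Our Lax matrix consists of blocks of sizes $2,1,1$:
\begin{equation}\label{L}
L(\lambda)=\begin{pmatrix}N&\vh&0\\0&\rho r&1\\ \Delta\rho\,\vh^*&q&\rho r\end{pmatrix},
\end{equation}
where
\begin{gather*}
N=\sigma S+\lambda F-\rho X,\qquad \vh=\lambda^{-1}\vb+\va+\lambda\vg,\\
q=c_1^2\lambda^2+\Delta(H-\beta)+\rho^2(|v|^2+4n).
\end{gather*}
The block $N$ has the symmetry $N^*=-N$. The matrix $N+\rho r$ is traceless, so its square
is a scalar $d$. One finds
\begin{equation}\label{d}
d=\sigma^2+N_{12}N_{21}=c_1^2\lambda^2+\Delta\beta+\rho^2|v|^2,\qquad
q-d=\Delta\bigl(W+\lambda^{-2}n\bigr).
\end{equation}
Together with (\ref{caz}) this gives
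\begin{equation}\label{trL}
\tfrac12\tr L^2=q+d+2\rho^2r^2=2c_1^2\lambda^2+\Delta H+4\rho^2I_1 .
\end{equation}

\begin{prop}\label{P1}
Let $\xi=(\mu^2-c_1^2\lambda^2)/\Delta$, $\nu=\mu/\lambda$ and $\tau=\Delta/\lambda^2$. Then
\begin{equation}\label{curve}
\begin{split}
\Delta^{-2}\det(\mu-L)={}&\xi^2-I_1\xi\tau+I_2\tau^2-H\xi+G\tau+K\\
&-\varepsilon\nu+\lambda^2\bigl(|\kappa|^2\nu+c_1\Real\kappa^2\bigr),
\end{split}
\end{equation}
where
\begin{equation}\label{KG}
K=\beta H+R_1,\qquad G=\gamma H+R_2,
\end{equation}
\begin{align*}
R_1={}&-\beta^2-c_1^2r^2+\tfrac12|\kappa|^2r\\
&+\Real\Bigl[2\sigma(\bar\kappa-c_2^2B)A-\bar fA^2-c_2^2fB^2+2c_1\bar\kappa B
-\tfrac12\kappa^2v\Bigr],\\[1mm]
R_2={}&n\beta+\tfrac12r\bigl(|A|^2-c_2^2rn\bigr)\\
&+\Real\Bigl[2\sigma AB+\tfrac12vA^2+fB^2+\tfrac12c_2^2\bar vB^2
+(\kappa r-\bar\kappa\bar v)B\Bigr].
\end{align*}
\end{prop}

\begin{pf}
The adjugate of $\mu-N$ is $\mu+2\rho r+N$. Taking the Schur complement of the block
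$\mu-N$, we obtain
\[
\det(\mu-L)=\bigl((\mu+\rho r)^2-d\bigr)\bigl((\mu-\rho r)^2-q\bigr)
-\Delta\rho\,\vh^*(\mu+2\rho r+N)\vh .
\]
Since $\rho^2=\Delta\tau/4$ and $\nu^2=c_1^2+\xi\tau$, the first term divided by $\Delta^2$ is
\begin{equation}\label{t1}
\begin{split}
&(\xi-\tau\gamma+\nu r-\beta)(\xi-\tau\gamma-\nu r+\beta-H-\tau n)\\
&\quad=\xi^2-I_1\xi\tau-H\xi+\nu r(2\beta-H-\tau n)+\tau^2(\gamma^2+n\gamma)\\
&\qquad+\tau(\gamma H+n\beta)+\beta H-\beta^2-c_1^2r^2 .
\end{split}
\end{equation}
Put $C=\lambda^{-1}B+\lambda\bar\kappa$, so that $\vh=(A+\bar C,\,C-\bar A)^T$ and
$\vh^*=(-\bar A-C,\,A-\bar C)$. The second term divided by $\Delta^2$ is then
\begin{equation}\label{t2}
\begin{split}
&\bigl(\nu+\tfrac12\tau r\bigr)\bigl(|A|^2+|C|^2\bigr)+2\sigma\Real(\lambda^{-1}AC)\\
&\qquad-\Real\bigl[(\bar f-\tfrac12\tau v)A^2\bigr]
+\Real\bigl[(f-\tfrac12\tau\bar v)C^2\bigr].
\end{split}
\end{equation}
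As $\lambda^{-2}=\tau-c_2^2$, we have
\begin{gather*}
|C|^2=(\tau-c_2^2)rn+\kappa B+\bar\kappa\bar B+\lambda^2|\kappa|^2,\qquad
\lambda^{-1}C=(\tau-c_2^2)B+\bar\kappa,\\
C^2=(\tau-c_2^2)B^2+2\bar\kappa B+\lambda^2\bar\kappa^2 .
\end{gather*}
Substitute these into (\ref{t2}), use $\tau\lambda^2\kappa=\kappa$ and $f\bar\kappa=c_1\bar\kappa$,
and add (\ref{t1}). By (\ref{H2}), the terms containing $\nu$ sum to
$\nu(\lambda^2|\kappa|^2-\varepsilon)$. By (\ref{caz}), the coefficient of $\tau^2$ is $I_2$.
Apart from $\xi^2-I_1\xi\tau-H\xi$, the remaining terms are $G\tau$, $K$ and
$c_1\lambda^2\Real\kappa^2$.
\end{pf}

The flow of (\ref{H}) deforms $L$ isospectrally.

\begin{thrm}\label{T1}
Under condition (\ref{cond}), the equations of motion with the Hamiltonian (\ref{H}) imply
the Lax equation
\begin{equation}\label{lax}
i\,\frac{dL}{dt}=[L,M],
\end{equation}
where
\[
M=\begin{pmatrix}
M_1&\dfrac{1}{r\Delta}\widetilde N\vb&\dfrac{1}{r\Delta}\vb\\[3mm]
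-\dfrac\rho r\,\vb^*&0&0\\[3mm]
-\dfrac\rho r\,\vb^*\widetilde N&-\dfrac\rho r\,\vb^*(\vh-\va)&0
\end{pmatrix},\qquad
\begin{aligned}M_1&=\chi S+\lambda^{-1}X_0,\\ \widetilde N&=N-\rho r .\end{aligned}
\]
Consequently, $K$ and $G$ are integrals of motion.
\end{thrm}

\begin{pf}
We first show that
\begin{equation}\label{Ndot}
N'=[N,M_1]-\frac\rho r\,(\vh\vb^*+\vb\vh^*).
\end{equation}
The two matrices on the right are
\begin{gather*}
[N,M_1]=\begin{pmatrix}fv-\bar f\bar v&2\lambda^{-1}\sigma\bar v-2\chi N_{12}\\
2\chi N_{21}-2\lambda^{-1}\sigma v&\bar f\bar v-fv\end{pmatrix},\\[1mm]
\vh\vb^*+\vb\vh^*=\begin{pmatrix}rr'&2A\bar B\\-2\bar AB&rr'\end{pmatrix}
+\lambda(\kappa B-\bar\kappa\bar B)S .
\end{gather*}
The diagonal entries of $N$ are $\pm\sigma-\rho r$, and $2\rho\lambda\kappa=\kappa$. So the
diagonal part of (\ref{Ndot}) follows from (\ref{eq1}). For $N_{12}=\lambda f-\rho\bar v$,
formulas (\ref{br2}), (\ref{eq1}) and (\ref{cond2}) give
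\[
N_{12}'=-2\chi N_{12}+(4\rho-2c_2^2\lambda)\,\sigma\bar v-\frac{2\rho}{r}A\bar B .
\]
This is the required expression, because $4\rho-2c_2^2\lambda=2\lambda^{-1}$. The equation for
$N_{21}$ is its conjugate.

Next, (\ref{eq2}) and $\chi\vg=0$ yield
\begin{align*}
\vh'+M_1\vh&=-\Bigl(\frac Wr-c_2^2X+2F+2\lambda^{-1}\sigma S-\lambda^{-2}X_0\Bigr)\vb\\
&=-\frac1r\bigl(W+\lambda^{-2}n\bigr)\vb-\frac2\lambda N\vb .
\end{align*}
We have $\widetilde N^2=(N+\rho r)^2-4\rho rN=d-4\rho rN$. In view of (\ref{d}), the last
equation is the first of the two relations
\begin{equation}\label{hdot}
\vh'=-M_1\vh+\frac{(\widetilde N^2-q)\vb}{r\Delta},\qquad
(\vh^*)'=\vh^*M_1+\frac{\vb^*(\widetilde N^2-q)}{r\Delta}.
\end{equation}
The second follows from the first, since $M_1^*=-M_1$, $\widetilde N^*=-\widetilde N$, and $q$
and $\Delta$ are even in $\lambda$.

Now compute $[L,M]=[L-\rho r,M]$ block by block. The block $(1,1)$ is the right-hand side of
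(\ref{Ndot}). The block $(1,2)$ is the right-hand side of the first relation (\ref{hdot}),
and the block $(3,1)$ is $\Delta\rho$ times that of the second. The blocks $(1,3)$, $(2,1)$
and $(2,3)$ vanish. The blocks $(2,2)$ and $(3,3)$ are
\[
\frac\rho r\,\vb^*\va=\rho r',\qquad
\frac\rho r\bigl(\vh^*\vb+\vb^*(\vh-\va)\bigr)=\frac\rho r\,\va^*\vb=\rho r'.
\]
Thus $Z=L'-[L,M]$ can have only one nonzero entry, in the position occupied by $q$. The
entry of $L$ in the transposed position is $1$. Therefore that entry of $Z$ equals
$\tr(LZ)=\frac12(\tr L^2)'$, which is zero by (\ref{trL}). This proves (\ref{lax}).

It follows that (\ref{curve}) is conserved for all $\lambda$ and $\mu$. Since $H$, $I_1$, $I_2$
are conserved and $\tau$ is not constant in $\lambda$, both $G$ and $K$ are conserved.
\end{pf}

{\bf Remark.} The spectral curve of \cite{st} is even in $\lambda$ and in $\mu$ separately. If
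$\varepsilon\neq0$ or $\kappa\ne0$, the curve (\ref{curve}) is invariant only under the
simultaneous change of both signs. The coupling constant $\varepsilon$ enters (\ref{curve})
linearly, on the same footing as $H$, $K$ and $G$. This recalls the coupling-constant
metamorphosis of \cite{hgdr}, and we exploit it in the next section.

\section{Integrability of the deformed two-field top}

It remains to compute the bracket of $K$ and $G$. The only calculation needed for this is
the following one.

\begin{prop}\label{P2}
\quad $\br{R_1}{\gamma}=\br{R_2}{\beta}$.
\end{prop}

\begin{pf}
For real $\psi$ we have $\br{\Real\varphi}\psi=i\Imag\br\varphi\psi$. Among the variables
entering $R_1$, only $A$ and $\bar A$ fail to commute with $\gamma$, and
$\br A\gamma=\frac12(\bar vB-r\bar B)$ by (\ref{br1}). Hence
\[
\br{R_1}\gamma=i\Imag Y_1,\qquad
Y_1=(\sigma\bar\kappa-c_2^2\sigma B-\bar fA)(\bar vB-r\bar B).
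\]
On the other hand, (\ref{br2}) and (\ref{cond2}) give
\begin{gather*}
\br{\tfrac12r|A|^2}\beta=i\Imag(r\bar fA\bar B),\qquad
\br{2\sigma AB}\beta=(fv-\bar f\bar v)AB-2\sigma fB^2,\\
\br{\tfrac12vA^2}\beta=-fvAB,\qquad \br{fB^2}\beta=2\sigma fB^2-c_2^2\sigma\bar vB^2,\\
\br{\bar vB^2}\beta=0,\qquad
\br{(\kappa r-\bar\kappa\bar v)B}\beta=\sigma(\kappa r+\bar\kappa\bar v)B .
\end{gather*}
The other terms of $R_2$ commute with $\beta$. Hence
\[
\br{R_2}\beta=i\Imag Y_2,\qquad
Y_2=-\bar fA(\bar vB-r\bar B)-c_2^2\sigma\bar vB^2+\sigma(\kappa r+\bar\kappa\bar v)B .
\]
The difference $Y_2-Y_1=\sigma r\,(\kappa B+\bar\kappa\bar B-c_2^2|B|^2)$ is real.
\end{pf}

\begin{thrm}\label{T2}
Under condition (\ref{cond}), the functions $H$, $K$, $G$ are in involution on ${\cal P}$.
They are polynomials in the momenta of degrees $2$, $4$, $2$, and they are independent almost
everywhere on each symplectic leaf with $x\times y\neq0$. Thus the system (\ref{H}) is
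completely integrable. If $\varepsilon>0$, the level sets of $H$ on such a leaf are compact,
and the regular common level sets of $H,K,G$ are unions of three-dimensional tori.
\end{thrm}

\begin{pf}
By Theorem \ref{T1}, $K$ and $G$ commute with $H$ for every $\varepsilon$. We must show that
$E=\br KG$ vanishes. Since $E$ is a polynomial in $c_1$, we may assume that $c_1\ne0$.

{\it Step 1: $E$ does not depend on $\varepsilon$.} The functions $R_1$ and $R_2$ do not
contain $\varepsilon$. So the $\varepsilon$-derivatives of $H$, $K$, $G$ are $1/r$, $\beta/r$,
$\gamma/r$. Differentiating the identities $\br KH=\br GH=0$, we get
\[
\br K{1/r}=\br H{\beta/r},\qquad \br G{1/r}=\br H{\gamma/r}.
\]
Using these relations, (\ref{KG}) and $\br\beta\gamma=0$, we find
\begin{align*}
\frac{\partial E}{\partial\varepsilon}&=\br K{\gamma/r}-\br G{\beta/r}\\
&=\frac1r\Bigl(\br K\gamma-\br G\beta+\gamma\br H\beta-\beta\br H\gamma\Bigr)
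=\frac1r\Bigl(\br{R_1}\gamma-\br{R_2}\beta\Bigr).
\end{align*}
This is zero by Proposition \ref{P2}.

{\it Step 2: $E$ does not depend on $P_1$ and $P_2$.} By the Jacobi identity, $E$ commutes
with $H$ for every $\varepsilon$. By Step 1 it therefore commutes with $r$. It then also
commutes with
\[
\br{\br rH}r=2n\qquad\mbox{and}\qquad |v|^2=2I_1-2n-r^2 .
\]
By (\ref{br0}), the equations $\br E{r^2}=\br E{|v|^2}=0$ mean that
\[
w\bar z\,\frac{\partial E}{\partial p}-\bar wz\,\frac{\partial E}{\partial\bar p}=0,\qquad
\bar vz\,\frac{\partial E}{\partial p}-v\bar z\,\frac{\partial E}{\partial\bar p}=0 .
\]
The determinant $\bar v\bar wz^2-vw\bar z^2$ of this system is nonzero on a dense set. Hence
$E=E(\sigma,x,y)$.

{\it Step 3: $E$ is a function of $x,y$, invariant under infinitesimal rotations.} Let $D_j$
be the generators of simultaneous rotations of $x$ and $y$, so that
$D_j\varphi=\{P_j,\varphi\}$ for $\varphi=\varphi(x,y)$. We apply them to $E$ at fixed $\sigma$.
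Then
\[
0=\{E,H\}=\frac{\partial E}{\partial\sigma}\,\frac{d\sigma}{dt}
-2P_1D_1E-2P_2D_2E-2\omega D_3E .
\]
Neither $d\sigma/dt$ nor $\omega$ contains $P_1$ or $P_2$. Hence $D_1E=D_2E=0$, and
$D_3E=[D_1,D_2]E=0$. Since $c_1\neq0$, formula (\ref{eq1}) shows that $d\sigma/dt$ is nonzero
on a dense set. Therefore $\partial E/\partial\sigma=0$.

{\it Step 4: $E=0$.} Suppose first that $c_2=0$. Then $K$ and $G$ are even functions of $P$,
so $E$ is odd in $P$. As it does not depend on $P$, it vanishes.

Suppose now that $\kappa=0$. By Step 1 we may put $\varepsilon=0$. Then $K$ and $G$ are
polynomials in $P,x,y$, and $E$ is a rotation invariant polynomial in $x,y$. Up to terms of
second order in $p,\bar p,z,\bar z$, we have
\[
K=\beta^2-c_1^2r^2,\qquad G=2\beta\gamma .
\]
Since $r$, $\beta$, $\gamma$ commute, $E$ vanishes at $p=z=0$, and hence whenever $x_3=y_3=0$.
Every pair $x,y$ can be rotated into this position, so $E=0$.

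{\it Step 5: independence and compactness.} Fix $x,y$ with $vw\ne0$. Such points are dense in
every leaf with $x\times y\neq0$. The parts of highest degree in $P$ of $H$ and $K$ are
\begin{equation}\label{top}
|p|^2+2\sigma^2,\qquad \sigma^2\bigl(|p|^2+\sigma^2\bigr).
\end{equation}
They are independent, and they are invariant under $p\mapsto e^{i\theta}p$. The quadratic part
of $G$ is not invariant, since it contains the term $\frac12\Real(v\bar wp^2)$. So the Jacobian
of the three highest parts with respect to $P$ is a nonzero polynomial. It is the highest part
of the Jacobian of $H,K,G$, which is therefore also nonzero.

Finally, $U\ge\varepsilon/r-2|\kappa|\sqrt{I_1/r}$. If $\varepsilon>0$, then $U\to+\infty$ as
$r\to0$, uniformly on a leaf. The vectors $x,y$ are bounded on a leaf, and the quadratic part
of $H$ is positive definite. Hence the sets $H\le{\rm const}$ are compact, and the
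Liouville--Arnold theorem applies.
\end{pf}

For $c_2=0$ the quartic integral can be brought to a form close to Kowalewski's. Indeed,
(\ref{KG}) gives
\begin{equation}\label{Kow}
\begin{split}
H^2-4K={}&|p^2+2c_1w|^2+2U|p|^2+U^2\\
&-8\Real\bigl[\bar\kappa(\sigma A+c_1B)\bigr]+2\Real(\kappa^2v)-2|\kappa|^2r .
\end{split}
\end{equation}
At $\varepsilon=\kappa=0$ this is Bogoyavlensky's integral \cite{bog}.

\section{Singular deformation of the one-field top}

The subspace $y=0$ is a Poisson submanifold isomorphic to $e(3)^*$. On it
$w=i(x_1+ix_2)$ and $z=ix_3$. Take $(x,x)=1$ and write
\[
x=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta),\qquad
\kappa_1+i\kappa_2=2e^{i\pi/4}\kappa .
\]
Then (\ref{H}) becomes
\begin{equation}\label{H1}
\begin{split}
H={}&J_1^2+J_2^2+2J_3^2-2c_1x_2+2c_2(J_3x_1-J_1x_3)\\
&+\frac{\varepsilon}{\sin\theta}
+\frac{\cos\theta}{\sqrt{\sin\theta}}\Bigl(\kappa_1\cos\frac\phi2+\kappa_2\sin\frac\phi2\Bigr).
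\end{split}
\end{equation}

\begin{cor}
Let $c_2=0$ or $\kappa_1=\kappa_2=0$. Then the system (\ref{H1}) has the Lax pair (\ref{lax})
and is completely integrable for every value of the area integral $(J,x)$. The additional
integral is $K$.
\end{cor}

\begin{pf}
The Lax equation and the relation $\{H,K\}=0$ restrict to $y=0$. For fixed $x$, the momenta on
an orbit fill an affine plane $(P,x)=(J,x)={\rm const}$. On the parallel plane $(P,x)=0$ the
function $\sigma$ is a nonzero linear form, because $\sin\theta\ne0$. The function
$|p|^2+\sigma^2$ is a definite quadratic form there. Hence the highest parts (\ref{top}) remain
independent on this plane, and $H$ and $K$ are independent on the orbit.
\end{pf}

For $c_2=\kappa=0$ the Hamiltonian (\ref{H1}) and the integral (\ref{Kow}) are those of Yehia
and Bedwehy \cite{yb,bmk}. Many other one-field extensions with singular and gyroscopic terms
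are due to Yehia and Elmandouh, most of them on the level $(J,x)=0$ \cite{y03,ymaster,ye}.
Separation of variables on that level is studied in \cite{tk}. We therefore claim no novelty
for the integrability of (\ref{H1}) when $\kappa=0$ or $(J,x)=0$. For $(J,x)\neq0$, the
half-angle potential appears to be new, and so does the Lax pair, even in the Yehia--Bedwehy
case.

\section{The two-centre problem and the quaternion top}

Let $c_1=c_2=\kappa=0$. Then $J_3$ is an integral, and (\ref{KG}) gives
\[
H-J_3^2=(J,J)+\frac\varepsilon r,\qquad
G=(J,x)^2+(J,y)^2+2J_3\,(J,y\times x)+\frac{\varepsilon\gamma}{r}.
\]
Take $(x,y)=0$, $(y,y)=\alpha_1$ and $(x,x)=\alpha_2$ with $\alpha_1>\alpha_2>0$. Let $m_j$ and
$q_j$ be the components of $J$ and of the symmetry axis of the body in the orthonormal frame
directed along $y$, $x$, $y\times x$. Then $J_3=(m,q)$ and
$\gamma=\sqrt{\alpha_1\alpha_2}\,q_3$. By (\ref{caz}),
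\begin{gather*}
r^2=\alpha_2q_1^2+\alpha_1q_2^2+(\alpha_1+\alpha_2)q_3^2-2\sqrt{\alpha_1\alpha_2}\,q_3,\\
G=\alpha_1m_1^2+\alpha_2m_2^2+\sqrt{\alpha_1\alpha_2}\,
\Bigl(2(m,q)\,m_3+\frac{\varepsilon q_3}{r}\Bigr).
\end{gather*}
The functions $\frac12(H-J_3^2)$ and $G$ are exactly the Hamiltonian and the integral of the
two-centre problem of Veselov and Ye \cite{vy}, with monopole charge $J_3$. Theorem \ref{T1}
thus provides a Lax pair for the rigid body system whose reduction by $J_3$ is this problem.
Theorem \ref{T2} shows that the potential of \cite{vy} remains integrable when the Kowalewski
and Sokolov--Tsiganov terms destroy the integral $J_3$.

Now let $c_2=0$, and let $x$ and $y$ be orthonormal. Then $vw+z^2=(y+ix,\,y+ix)=0$, so that
\[
\frac{z}{\sqrt w}=\pm i\sqrt v,\qquad r=1-\gamma .
\]
In this case $\sqrt v$ is a linear form in the Euler--Rodrigues parameters of the body. So the
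$\kappa$-term in (\ref{H}) turns into the potential linear in quaternions considered in
\cite[Sections 5, 6]{bbm}. There the system has a cyclic integral and reduces to two degrees of
freedom. Theorem \ref{T2} extends this case, without its gyrostatic term, to fields of
arbitrary lengths forming an arbitrary angle.

\end{document}
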